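\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks
\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.3\linespacing}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\mathbf{n}}
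\newcommand{\eps}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\title[Linear Chaos Determines the Space]{Linear Chaos Determines the
Underlying Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All separable infinite-dimensional Banach spaces are homeomorphic, and the
topological dynamics of a composition operator on $L^p$ does not depend on
$p$. We show that general chaotic operators can behave in the opposite way.
Every separable infinite-dimensional Banach space, and every such Fr\'echet
space other than the space of all sequences, carries a weakly mixing operator
whose topological conjugacies to linear operators are all affine. Thus the
topological dynamics of a single operator determines the space up to real
linear isomorphism. On Hilbert space this rigidity is typical for the
strong$^*$ operator topology. It is also compatible with generic Li-Yorke
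chaos, and with Devaney chaos and frequent hypercyclicity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In what follows, $\K$ is $\R$ or $\C$, an {\em operator} is a continuous
linear self-map of a Hausdorff topological vector space, and $\omega$ is the
Fr\'echet space $\K^\N$. A {\em topological conjugacy} from an operator $T$ on
$X$ to an operator $S$ on $Y$ is a homeomorphism $h$ of $X$ onto $Y$, not
assumed to be linear, such that
$$
h \circ T = S \circ h.
$$
We call a map $h$ {\em affine} if $h - h(0)$ is $\R$-linear. The purpose of
this paper is to find out how much of the linear structure of $X$ and $T$ can
be recovered from the topological conjugacy class of $T$.

The standard facts of linear dynamics that we use can be found in
\cite{BM,GEP}. An operator $T$ on a separable Fr\'echet space $X$, with a
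translation invariant metric $d$, is {\em hypercyclic} if it has a dense
orbit, {\em weakly mixing} if $T \oplus T$ is hypercyclic, and {\em Devaney
chaotic} if it is hypercyclic and its periodic points are dense. It is
{\em frequently hypercyclic} if some orbit visits each nonempty open set along
a set of times of positive lower density. A subset of $X$ is {\em scrambled}
if any two of its points $x \neq y$ satisfy
$$
\liminf_{n \to \infty} d(T^nx,T^ny) = 0 < \limsup_{n \to \infty} d(T^nx,T^ny).
$$
The operator $T$ is {\em Li-Yorke chaotic} if it has an uncountable scrambled
set. One adds the word {\em densely} or {\em generically} when this set can be
taken dense or residual. A hypercyclic operator has a dense subspace whose
nonzero vectors have dense orbits, so it is densely Li-Yorke chaotic.

Bernardes, Darji and Pires \cite{BeDP} characterized Li-Yorke chaos for the
composition operators $T_f : \varphi \mapsto \varphi \circ f$ on $L^p(\mu)$,
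$1 \leq p < \infty$, following the work of Bayart, Darji and Pires \cite{BaDP}
on transitivity and mixing. The exponent $p$ does not occur in their
criteria. Indeed, the Mazur map \cite{Maz}
\begin{equation}\label{mazur}
\cM_{p,q} : \varphi \in L^p(\mu) \mapsto
|\varphi|^{p/q} \operatorname{sgn} \varphi \in L^q(\mu)
\end{equation}
is a topological conjugacy from $T_f$ on $L^p(\mu)$ to $T_f$ on $L^q(\mu)$.
Nonlinear conjugacies are also plentiful among matrices \cite{KR}, among
multiples of the backward shift \cite{HLC} and among diagonal operators
\cite{XH}. Moreover, all separable infinite-dimensional Fr\'echet spaces are
homeomorphic, by the Anderson-Kadec theorem (see \cite{BePe}), and they all
carry hypercyclic operators \cite{An,Be,BoPe}.

It is therefore natural to ask which spaces carry the same linear dynamical
systems. Some restrictions are known. For instance, there are separable
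infinite-dimensional Banach spaces with no Devaney chaotic operator
\cite{BMP} and with no frequently hypercyclic operator \cite{Sh}. Results of
this kind separate certain classes of spaces, but they do not tell whether
$L^p$ carries any dynamics that is not already present on $L^2$.

We answer the general question by means of the following notion. Let us call
an operator $T$ on $X$ {\em affinely rigid} if:
\begin{itemize}
\item [(R1)] every topological conjugacy from $T$ to an operator $S$, on any
      topological vector space $Y$, is affine;
\item [(R2)] every continuous map $h : X \to X$ that commutes with $T$ is
      affine.
\end{itemize}
If $h$ is a conjugacy as in (R1), then $h(0)$ is a fixed point of $S$. Hence
$h - h(0)$ is an $\R$-linear isomorphism of $X$ onto $Y$ that carries $T$ to
$S$.

Here is our main result. No basis, approximation property or other geometric
assumption is needed.

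\begin{theorem}\label{main}
Every separable infinite-dimensional Fr\'echet space $X$ that is not
isomorphic to $\omega$ carries an invertible operator $T$ that is weakly
mixing and affinely rigid. If $X$ is a Banach space, then $T - I$ can be taken
nuclear and of arbitrarily small norm.
\end{theorem}

It follows that the collection of chaotic systems carried by a space is a
complete isomorphism invariant.

\begin{corollary}\label{spaces}
For separable infinite-dimensional real Fr\'echet spaces $X$ and $Y$, the
following are equivalent:
\begin{itemize}
\item [\rm (i)] $X$ and $Y$ are linearly isomorphic;
\item [\rm (ii)] every operator on either space is topologically conjugate to
      an operator on the other;
\item [\rm (iii)] every densely Li-Yorke chaotic operator on either space is
      topologically conjugate to an operator on the other.
\end{itemize}
For complex spaces, {\rm (iii)} implies that $X$ and $Y$ are isomorphic as
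real spaces.
\end{corollary}

In particular, the independence of $p$ observed above does not extend from
composition operators to all operators.

\begin{corollary}\label{Lp}
Let $1 \leq p < \infty$ and let $L^p(\mu)$ be separable and
infinite-dimensional. There is a densely Li-Yorke chaotic operator on
$L^p(\mu)$ that is not topologically conjugate to any operator on a space
$L^q(\nu)$ with $q \neq p$, nor to any composition operator on a space
$L^p(\nu)$.
\end{corollary}

On Hilbert space, affine rigidity is typical. Let $H$ be a separable
infinite-dimensional Hilbert space, real or complex, and let $\cB_M$ be the
set of operators on $H$ of norm at most $M$. As in the study of typical
dynamics by Grivaux, Matheron and Menet \cite{GMM}, we give $\cB_M$ the
{\em strong$^*$ operator topology}, in which $T_i \to T$ means that
$T_ix \to Tx$ and $T_i^*x \to T^*x$ for all $x \in H$. This makes $\cB_M$ a
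Polish space.

\begin{theorem}\label{typical}
For every $M > 1$, the weakly mixing affinely rigid operators form a residual
subset of $\cB_M$.
\end{theorem}

So the topological conjugacy class of a typical operator in $\cB_M$ is just
its real similarity class. Our last two results show that affine rigidity can
be combined with other strong forms of chaos. Operators for which the whole
space is scrambled were constructed in \cite{BBMP,Pra} as weighted shifts,
which are not affinely rigid.

\begin{theorem}\label{generic}
There is a weakly mixing affinely rigid operator on $H$ for which $H$ itself
is a scrambled set. In particular, this operator is generically Li-Yorke
chaotic.
\end{theorem}

\begin{theorem}\label{bidiagonal}
There are roots of unity $\lambda_i$ and bounded weights $w_i > 0$
$(i \in \N)$ such that the formula
$$
(Tx)_i = \lambda_i x_i + w_i x_{i+1}
$$
defines a Devaney chaotic, frequently hypercyclic and affinely rigid operator
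on each of the complex spaces $\ell^p$ $(1 \leq p < \infty)$ and $c_0$. No two
of these operators are topologically conjugate.
\end{theorem}

\begin{remark}
The space $\omega$ is allowed in Corollary~\ref{spaces}, but we do not know
whether it carries an affinely rigid operator. Example~\ref{ExOmega} shows
that our method cannot produce one.
\end{remark}

All these theorems come from one mechanism. We find times $n_k$ such that $b$
is the midpoint of $a$ and $c$ exactly when there are orbits that come
arbitrarily close to $a$, $b$ and $c$ at the times $0$, $n_k$ and $2n_k$. A
conjugacy must then preserve midpoints, as an isometry does in the Mazur-Ulam
theorem.

This mechanism has two precedents. For commuting automorphisms of compact
abelian groups, such as Ledrappier's example \cite{Le}, the idea of using a
failure of higher order mixing to show that isomorphisms are affine is due to
Kitchens and Schmidt \cite{KS}. See also Walters \cite{Wa} for affine rigidity
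of topological conjugacies on compact groups. In linear dynamics, the
expression $2T^n - T^{2n}$ is behind the mixing Hilbert space operators $T$ of
B\`es, Martin, Peris and Shkarin \cite{BMPS} and of Puig \cite{Pu}, for which
$T$ and $T^2$ are not disjointly mixing. What we add is that such a relation
recovers the vector space, that it is typical, and that it can be realized on
every space as in Theorem~\ref{main}. The last point rests on a lemma about
exponentials of nilpotent matrices (Lemma~\ref{nilpotent}).

Section~\ref{proofs} contains the proofs. The examples in
Section~\ref{examples} mark the limits of the statements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of the main results}\label{proofs}

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{main}}

We begin with a definition and three lemmas. The first two lemmas will be
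used for the other theorems as well.

Let $T$ be an operator on $X$ and let $\bn = (n_k)_{k \in \N}$ be a sequence
of positive integers. Denote by $R_\bn(T)$ the set of all $(a,b,c) \in X^3$
for which there is a sequence $(z_k)$ in $X$ with
$$
z_k \to a, \qquad T^{n_k} z_k \to b, \qquad T^{2n_k} z_k \to c.
$$
This set is defined in terms of the topology and the dynamics alone, yet it is
always a linear subspace of $X^3$. We say that $T$ has the {\em midpoint
property} if, for some $\bn$,
$$
R_\bn(T) = \Gamma, \quad \text{where} \quad
\Gamma = \{(a,b,c) \in X^3 : a + c = 2b\}.
$$
If $X \neq \{0\}$, this forces $n_k \to \infty$. Indeed, if $n_k = m$ for
infinitely many $k$, then $b = T^m a$ for all $(a,b,c) \in R_\bn(T)$.

\begin{lemma}\label{midpoint}
Let $T$ be an operator with the midpoint property on a nonzero separable
Fr\'echet space $X$. Then $T$ is affinely rigid and weakly mixing, and $0$ is
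the only vector whose orbit converges to $0$.
\end{lemma}

\begin{proof}
Let $h : X \to Y$ be a topological conjugacy from $T$ to an operator $S$. Then
$h \times h \times h$ maps $R_\bn(T)$ onto $R_\bn(S)$, and so
$$
R_\bn(S) = \big\{(u,m(u,v),v) : u,v \in Y\big\}, \quad \text{where} \quad
m(u,v) = h\Big(\frac{h^{-1}(u) + h^{-1}(v)}{2}\Big).
$$
Since $R_\bn(S)$ is a linear subspace of $Y^3$, the map $m : Y^2 \to Y$ is
additive. It is also symmetric and satisfies $m(u,u) = u$. Therefore
$$
2m(u,v) = m(u,v) + m(v,u) = m(u+v,u+v) = u + v,
$$
which means that
\begin{equation}\label{jensen}
h\Big(\frac{a+c}{2}\Big) = \frac{h(a) + h(c)}{2}
\ \ \text{ for all } a,c \in X.
\end{equation}
The map $h_0 = h - h(0)$ also satisfies (\ref{jensen}). Taking $c = 0$ gives
$h_0(a/2) = h_0(a)/2$, so $h_0$ is additive. Being continuous, it is
$\R$-linear. This proves (R1).

If $h : X \to X$ is continuous and commutes with $T$, then
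$h \times h \times h$ maps $R_\bn(T) = \Gamma$ into itself. This is
(\ref{jensen}) again, and (R2) follows.

Let $V, V' \subset X$ be nonempty and open, and pick $a \in V$ and $b \in V'$.
Since $(a,b,2b-a) \in R_\bn(T)$, the set $T^{n_k}(V)$ meets $V'$ for all large
$k$. Hence $T \oplus T$ is topologically transitive, and so hypercyclic by
Birkhoff's transitivity theorem. Finally, if $T^n x \to 0$, then
$(x,0,0) \in R_\bn(T) = \Gamma$, which gives $x = 0$.
\end{proof}

Suppose that a compatible metric $d$ on $X$ and a sequence $(e_j)_{j \in \N}$
with dense linear span have been fixed. In a Banach space, $d$ will always be
given by the norm. We say that an operator $U$ is {\em $k$-interpolating} if
for all $a,b \in \{0,e_1,\ldots,e_k\}$ there is $z \in X$ with
$$
d(z,a) < 1/k, \qquad d(Uz,b) < 1/k, \qquad d(U^2z,2b-a) < 1/k.
$$
The basic example is a large shear. If $\Theta^2 = 0$, the vectors $a$ and $b$
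lie in the range of $\Theta$, and $\Theta v = b - a$, then for every $t > 0$,
\begin{equation}\label{shear}
(I + t\Theta)^i \Big(a + \frac{v}{t}\Big) = a + i(b-a) + \frac{v}{t}
\ \ \ \ (i = 0,1,2).
\end{equation}

\begin{lemma}\label{criterion}
Let $T$ be an operator on a Fr\'echet space $X$, with $d$ and $(e_j)$ as
above, and let $(g_j)_{j \in \N}$ be continuous linear functionals that
separate the points of $X$. Suppose that:
\begin{itemize}
\item [\rm (A)] $T^{n_k}$ is $k$-interpolating for every $k \in \N$;
\item [\rm (B)] $\displaystyle \lim_{k \to \infty}
      g_j\big((T^{n_k} - I)^2 z_k\big) = 0$ for every $j \in \N$ and every
      convergent sequence $(z_k)$ in $X$.
\end{itemize}
Then $T$ has the midpoint property.
\end{lemma}

\begin{proof}
A point of $X^3$ belongs to $R_\bn(T)$ if and only if its distance to the set
$\{(z,T^{n_k}z,T^{2n_k}z) : z \in X\}$ tends to $0$. Hence the subspace
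$R_\bn(T)$ is closed. By (A), it contains the vectors $(e_j,0,-e_j)$ and
$(0,e_j,2e_j)$, whose closed linear span is $\Gamma$. Conversely, if
$(a,b,c) \in R_\bn(T)$, then (B) gives $g_j(a - 2b + c) = 0$ for all $j$, so
$(a,b,c) \in \Gamma$.
\end{proof}

The next lemma says that any two commuting matrices are, up to a small error,
direct summands of a nilpotent matrix and of its exponential. It is essential
that the auxiliary space $F$ does not depend on $t$. All $O$-terms refer to
$t \to \infty$. They are taken in fixed finite-dimensional spaces, so the
choice of norms is irrelevant.

\begin{lemma}\label{nilpotent}
Let $A$ and $B$ be commuting operators on a finite-dimensional space $E$ and
let $K \in \N$. There is a finite-dimensional space $F$ with the following
property. For each $t \geq 1$ there are a nilpotent operator $W_t$ on
$E \oplus F$ and operators $P_t$, $Q_t$ on $F$ such that $P_t = O(t)$,
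$Q_t = O(t)$,
$$
W_t = (A \oplus P_t) + O(t^{-K})
\ \ \text{ and } \ \
e^{W_t} = (B \oplus Q_t) + O(t^{-K}).
$$
\end{lemma}

\begin{proof}
Put $m = 2K+1$. The entire functions $s^i e^{js}$, with $i,j \geq 0$ and
$i + j \leq m$, are linearly independent. As there are finitely many of them,
their Taylor series remain linearly independent modulo $s^D$ for some
$D \in \N$. Let
$$
V = \big(\K[s]/(s^D)\big) \otimes E,
$$
and identify $E$ with $1 \otimes E$. Let $W$ be the nilpotent operator of
multiplication by $s$ on $V$, and let $U = e^W$. The subspaces
$$
V_l = \sum_{i+j \leq l} W^i U^j (E) \ \ \ \ (l \geq 0)
$$
increase from $V_0 = E$ to $V$, and both $W$ and $U$ map $V_l$ into $V_{l+1}$.

By the choice of $D$, there is a well-defined linear map $\pi : V_m \to E$
with
$$
\pi(W^i U^j x) = A^i B^j x \ \ \ \ (x \in E,\ i + j \leq m).
$$
Extend it in any way to a linear map $\pi : V \to E$. Then $\pi$ is a
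projection onto $E$. Since $A$ and $B$ commute,
\begin{equation}\label{intertwine}
\pi W v = A \pi v \ \ \text{ and } \ \ \pi U v = B \pi v
\ \ \text{ for all } v \in V_{m-1}.
\end{equation}
Let $F = \ker \pi$. For $l \geq 1$, choose a complement $F_l$ of
$F \cap V_{l-1}$ in $F \cap V_l$. Thus $V = E \oplus F$ and
$V_l = E \oplus F_1 \oplus \cdots \oplus F_l$. Let $G_t$ be the operator on
$V$ that is the identity on $E$ and multiplies $F_l$ by $t^{l-1-K}$. Put
$$
W_t = G_t W G_t^{-1}, \ \ \text{ so that } \ \ e^{W_t} = G_t U G_t^{-1}.
$$
The operator $W_t$ is nilpotent. Its blocks are obtained from those of $W$ as
follows.
\begin{itemize}
\item The block from $E$ to $E$ is unchanged. It equals $A$, by
      (\ref{intertwine}).
\item The block from $E$ to $F_l$ is multiplied by $t^{l-1-K}$. It vanishes
      unless $l = 1$, so it is $O(t^{-K})$.
\item The block from $F_l$ to $E$ is multiplied by $t^{K+1-l}$. By
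      (\ref{intertwine}), it vanishes unless $l \geq 2K+1$, so it is
      $O(t^{-K})$.
\item The block from $F_l$ to $F_{l'}$ is multiplied by $t^{l'-l}$. It
      vanishes unless $l' \leq l+1$, so it is $O(t)$.
\end{itemize}
The same four statements hold for $U$, with $B$ in place of $A$. We take for
$P_t$ and $Q_t$ the blocks from $F$ to $F$ of $W_t$ and $e^{W_t}$.
\end{proof}

Now let $X$ be as in Theorem~\ref{main}. We obtain $T$ by a category argument,
in four steps.

\medskip
\noindent {\bf Step 1.} A complete metric space of operators.

\medskip
By a lemma of Bonet and Peris \cite[Lemma~2]{BoPe} (see also
\cite[Chapter~8]{GEP}), since $X$ is separable, infinite-dimensional and not
isomorphic to $\omega$, there are a sequence $e_j \to 0$ in $X$ with dense
linear span and an equicontinuous sequence $(e_j^*)$ of linear functionals
such that
$$
e_j^*(e_i) = 0 \ \text{ for } i \neq j \ \ \text{ and } \ \
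0 < e_j^*(e_j) \leq 1.
$$
Then $\rho(x) = \sup_j |e_j^*(x)|$ is a continuous seminorm. We also fix a
compatible metric $d$ and a sequence $(g_j)$ of continuous linear functionals
that separates the points of $X$. Such a sequence exists because $X$ is a
separable Fr\'echet space.

Let $\cA$ be the space of operators of the form
$$
Nx = \sum_{i,j} a_{ij}\, e_j^*(x)\, e_i, \ \ \text{ with } \ \
\|N\|_\cA = \sum_{i,j} |a_{ij}| < \infty.
$$
The coefficients $a_{ij}$ are determined by $N$, and $\cA$ is a Banach algebra
under composition. For every continuous seminorm $q$ on $X$,
\begin{equation}\label{action}
q(Nx) \leq \big(\sup_i q(e_i)\big)\, \|N\|_\cA\, \rho(x).
\end{equation}
For $N \in \cA$, the operator $e^N = I + \sum_{j \geq 1} N^j/j!$ is invertible
and $(e^N)^n = e^{nN}$. The map $N \mapsto e^N - I$ is continuous from $\cA$
to $\cA$.

Let $E_r = \spa\{e_1,\ldots,e_r\}$, and let
$\Pi_r x = \sum_{j \leq r} e_j^*(x) e_j / e_j^*(e_j)$ be the natural
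projection onto $E_r$. We identify an operator $A$ on $E_r$ with
$A \Pi_r \in \cA$. Let $\cN$ be the closure in $\cA$ of the set of all
nilpotent operators on the spaces $E_r$, $r \in \N$.

For $k \in \N$, let $\cO_k$ be the set of those $N \in \cN$ for which there
are $n \in \N$ and $0 < \gamma < 1/k$ such that $e^{nN}$ is $k$-interpolating
and
\begin{equation}\label{dual}
\big|g_j\big((e^{nN} - I)^2 x\big)\big| \leq \gamma \rho(x)
\ \ \text{ for all } x \in X \text{ and } j \leq k.
\end{equation}
By (\ref{action}), $\cO_k$ is open in $\cN$. The next two steps show that it
is dense. So we fix $\eps > 0$ and a nilpotent operator $A_0$ on $E_r$, where
we may assume that $r \geq k$.

\medskip
\noindent {\bf Step 2.} Adding a small copy of $A_0$.

\medskip
Choose a Jordan basis $v_1,\ldots,v_r$ of $E_r$, so that
$A_0 v_i \in \{0,v_{i+1}\}$ for $i < r$ and $A_0 v_r = 0$. For $\lambda > 0$,
let $\Delta_\lambda v_i = \lambda^{i-1} v_i$. Then
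$\Delta_\lambda A_0 \Delta_\lambda^{-1} = \lambda A_0$.

Put $E' = \spa\{e_{r+1},\ldots,e_{2r}\}$ and $E = E_{2r} = E_r \oplus E'$.
Given an isomorphism $\theta : E' \to E_r$, define operators on $E$ by
$$
A = A_0 \oplus \theta^{-1} A_0 \theta \ \ \text{ and } \ \
\Theta(x + x') = \theta x' \ \ \ \ (x \in E_r,\ x' \in E').
$$
Replacing $\theta$ by $\Delta_\lambda \theta$ divides the second summand of
$A$ by $\lambda$. So we can fix $\theta$ in such a way that
$\|A - A_0\|_\cA < \eps$. Note that $\Theta^2 = 0$, that $A\Theta = \Theta A$,
and that the range of $\Theta$ is $E_r$. For $t \geq 1$, the operator
$J_t = t\Delta_{t^2} \oplus \theta^{-1} \Delta_{t^2} \theta$ on $E$ satisfies
\begin{equation}\label{scaling}
J_t A J_t^{-1} = t^2 A, \quad J_t \Theta J_t^{-1} = t\Theta, \quad
J_t = O(t^{2r-1}), \quad J_t^{-1} = O(1).
\end{equation}

\medskip
\noindent {\bf Step 3.} $A$ lies in the closure of $\cO_k$.

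\medskip
Apply Lemma~\ref{nilpotent} to $A$ and $B = I + \Theta$, with $K = 2r+1$. Let
$r' = 2r + k + \dim F$. By counting dimensions, we may identify $F$ with a
subspace of $\spa\{e_{2r+1},\ldots,e_{r'}\}$ on which $g_1,\ldots,g_k$ vanish.
Let $F'$ be a complement of $F$ in this span. Define a nilpotent operator
$N_t$ on $E_{r'} = E \oplus F \oplus F'$ by
$$
N_t = t^{-2} (J_t \oplus I)\, W_t\, (J_t \oplus I)^{-1}
\ \text{ on } E \oplus F \ \ \text{ and } \ \ N_t = 0 \ \text{ on } F'.
$$
By (\ref{scaling}), conjugation by $J_t \oplus I$ turns an error $O(t^{-K})$
into an error $O(t^{-2})$. Hence, on $E \oplus F$,
$$
N_t = (A \oplus t^{-2} P_t) + O(t^{-4}) = (A \oplus 0) + O(t^{-1}).
$$
Thus $N_t \in \cN$ and $N_t \to A$ in $\cA$.

From now on $t$ is an integer, and we put $U_t = e^{t^2 N_t}$. This operator
is the identity on $F'$ and on $\ker \Pi_{r'}$. On $E \oplus F$ we have
\begin{equation}\label{U1}
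U_t = \big((I + t\Theta) \oplus Q_t\big) + O(t^{-2}).
\end{equation}
Since $\Theta^2 = 0$ and $Q_t = O(t)$, it follows that, on $E \oplus F$,
\begin{equation}\label{U2}
(U_t - I)^2 = \big(0 \oplus (Q_t - I)^2\big) + O(t^{-1}).
\end{equation}

Let $a,b \in E_r$ and $z_t = a + t^{-1}\theta^{-1}(b-a) \in E$. Then
$z_t \to a$. By (\ref{shear}) and (\ref{U1}), $U_t z_t \to b$. By (\ref{U2}),
$(U_t - I)^2 z_t \to 0$, and so $U_t^2 z_t \to 2b - a$. As $r \geq k$, the
operator $U_t$ is $k$-interpolating for all large $t$.

Next, $(U_t - I)^2 x = (U_t - I)^2 \Pi_{r'} x$ for all $x \in X$, and the
coordinates of $\Pi_{r'}x$ are bounded by a constant times $\rho(x)$. The main
term in (\ref{U2}) takes its values in $F$, where $g_1,\ldots,g_k$ vanish.
Hence there is a constant $C$ such that, for all large $t$,
$$
\big|g_j\big((U_t - I)^2 x\big)\big| \leq C t^{-1} \rho(x)
\ \ \text{ for all } x \in X \text{ and } j \leq k.
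$$
So $N_t \in \cO_k$, with $n = t^2$, for all large $t$. This proves that
$\cO_k$ is dense in $\cN$.

\medskip
\noindent {\bf Step 4.} Conclusion.

\medskip
By Baire's theorem, $\bigcap_k \cO_k$ is dense in $\cN$. Take $N$ in this
intersection, let $n_k$ be an integer witnessing that $N \in \cO_k$, and put
$T = e^N$. Condition (A) of Lemma~\ref{criterion} holds by definition.
Condition (B) follows from (\ref{dual}), because $\rho$ is bounded on every
convergent sequence. So $T$ has the midpoint property. By
Lemma~\ref{midpoint}, it is weakly mixing and affinely rigid.

If $X$ is a Banach space, then every element of $\cA$ is nuclear, and
$T - I \in \cA$. Since $0 \in \cN$, we can take $\|N\|_\cA$, and hence
$\|T - I\|$, as small as we wish. \qed

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Corollary \ref{spaces}}

The implications (i)~$\Rightarrow$~(ii)~$\Rightarrow$~(iii) are clear. Assume
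(iii), over either field. If both spaces are isomorphic to $\omega$, there is
nothing to prove. Otherwise, by Theorem~\ref{main}, one of them carries an
affinely rigid operator that is hypercyclic, hence densely Li-Yorke chaotic.
By (iii), there is a conjugacy $h$ from this operator to an operator on the
other space. Then $h - h(0)$ is an $\R$-linear isomorphism between the two
spaces. \qed

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Corollary \ref{Lp}}

Let $T$ be the operator on $L^p(\mu)$ given by Theorem~\ref{main}, and let $h$
be a conjugacy from $T$ to an operator $S$ on $L^q(\nu)$. Then $h$ is affine,
so $L^p(\mu)$ and $L^q(\nu)$ are isomorphic as real spaces. This forces
$q = p$, since the type and cotype of an infinite-dimensional $L^p$-space
determine $p$ (see \cite[Chapter~6]{AK}).

If $S$ were a composition operator, then $\cM_{p,2p} \circ h$ would also be a
conjugacy from $T$ to an operator. It would be affine, and so would
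$\cM_{p,2p}$. This is impossible, because
$\cM_{p,2p}(4\varphi) = 2\cM_{p,2p}(\varphi)$ for all $\varphi$. \qed

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{typical}}

Fix an orthonormal basis $(e_j)$ of $H$. In this proof and the next one,
$\cO_k$ denotes the set of those $T \in \cB_M$ for which there is $n \in \N$
such that $T^n$ is $k$-interpolating and
$$
\big\|\big((T^*)^n - I\big)^2 e_j\big\| < 1/k \ \ \text{ for all } j \leq k.
$$
Multiplication is strongly continuous on bounded sets of operators, so $\cO_k$
is open in $\cB_M$. By Lemma~\ref{criterion}, applied with
$g_j = \langle\, \cdot\,, e_j \rangle$, every operator in $\bigcap_k \cO_k$
has the midpoint property.

The finite rank operators of norm less than $M$ are dense in $\cB_M$. In view
of Baire's theorem and Lemma~\ref{midpoint}, Theorem~\ref{typical} therefore
follows from the case $L = \{1\}$ of the lemma below. We write
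$r(A) = \lim_n \|A^n\|^{1/n}$. The first step of the proof, in which a matrix
is coupled to a shift, follows an idea used in \cite{GMM}.

\begin{lemma}\label{hilbert}
Let $M > 1$, let $k \in \N$, and let $L \subset \N$ be a finite set containing
$1$. Let $A$ be a finite rank operator on $H$ with $\|A^m\| < M$ for all
$m \in L$. Then every neighborhood of $A$ in $\cB_M$ contains a finite rank
operator $T \in \cO_k$ such that $r(T) = 1$ and $\|T^m\| < M$ for all
$m \in L$.
\end{lemma}

\begin{proof}
Fix a finite set $\Lambda \subset H$ and $\eps > 0$. Call an operator $T$
{\em admissible} if
$$
\|(T - A)x\| < \eps, \quad \|(T - A)^*x\| < \eps, \quad \|T^m\| < M
\ \ \ \ (x \in \Lambda,\ m \in L).
$$
Admissibility is stable under small perturbations in norm. We have to find an
admissible finite rank operator $T \in \cO_k$ with $r(T) = 1$.

\medskip
\noindent {\bf Step 1.} Coupling $A$ to a shift.

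\medskip
Let $E$ be a finite-dimensional subspace containing $\Lambda$, the vectors
$e_1,\ldots,e_k$, and the ranges of $A$ and $A^*$. Identify $H$ with the space
of square summable sequences $(x_j)_{j \geq 0}$ in $E$, with $E$ as the
coordinate $j = 0$. Since $r(A)^m \leq \|A^m\|$, we can choose
$\beta > \max\{1,r(A)\}$ such that $\beta^m < M$ for all $m \in L$. Let
$$
C(x_0,x_1,x_2,\ldots) = (Ax_0 + \delta x_1,\ \beta x_2,\ \beta x_3,\ \ldots).
$$
This operator is admissible when $\delta = 0$. We fix $\delta > 0$ so small
that it is still admissible.

\medskip
\noindent {\bf Step 2.} Passing to a periodic operator.

\medskip
For a bounded sequence $y = (y_j)_{j \geq 0}$ in $E$, define $\Phi(y) \in H$
by
$$
\Phi(y)_0 = y_0 \ \ \text{ and } \ \
\Phi(y)_{j+1} = \frac{y_{j+1} - A y_j}{\delta \beta^j} \ \ \ \ (j \geq 0).
$$
A direct computation gives $C\Phi(y_0,y_1,\ldots) = \Phi(y_1,y_2,\ldots)$. Let
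$Z_n$ be the image under $\Phi$ of the space of $n$-periodic sequences. Then
$Z_n$ is a nonzero finite-dimensional $C$-invariant subspace on which
$C^n = I$. We claim that the orthogonal projections $\Pi_n$ onto $Z_n$
converge strongly to $I$.

Let $x \in H$ be finitely supported. Put $y_0 = x_0$ and
$y_{j+1} = Ay_j + \delta\beta^j x_{j+1}$. For large $l$, the only coordinate
of $x - \Phi(y_0,\ldots,y_l,0,0,\ldots)$ that can be nonzero equals
$Ay_l/(\delta\beta^l)$. This tends to $0$, because $y_{j+1} = Ay_j$ for large
$j$ and $\beta > r(A)$. So the vectors $\Phi(y)$ with $y$ finitely supported
are dense in $H$. For such a $y$, let $y^{(n)}$ be the $n$-periodic sequence
that starts with $y_0,\ldots,y_{n-1}$. The sequences $y^{(n)}$ are uniformly
bounded and $\beta > 1$, so $\Phi(y^{(n)}) \to \Phi(y)$. This proves the
claim.

Since $(C\Pi_n)^m = C^m \Pi_n$ and $(C\Pi_n)^* = \Pi_n C^*$, we can fix $n$ so
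that $C\Pi_n$ is admissible and
\begin{equation}\label{close}
\|e_j - \Pi_n e_j\| < \frac{1}{4k} \ \ \text{ for all } j \leq k.
\end{equation}

\medskip
\noindent {\bf Step 3.} Adding a shear.

\medskip
Choose a subspace $Z'$ orthogonal to $Z_n + E$, of the same dimension as
$Z_n$, and a linear isometry $\theta$ of $Z'$ onto $Z_n$. Let $\Pi'$ be the
orthogonal projection onto $Z'$, and put
$$
\Pi = \Pi_n + \Pi', \qquad B = C\Pi_n + \theta^{-1} C \theta\, \Pi', \qquad
\Theta = \theta\, \Pi'.
$$
The operator $B$ is admissible, because $Z' \perp \Lambda$ and
$\|B^m\| = \|(C\Pi_n)^m\|$. Moreover, $B^n = \Pi$, $B\Theta = \Theta B$,
$\Theta^2 = 0$ and $\Pi\Theta = \Theta\Pi = \Theta$.

Fix $\eta > 0$ so small that $T = B(I + \eta\Theta)$ is admissible. For
$l \in \N$,
$$
T^{nl} = \Pi + nl\eta\,\Theta \ \ \text{ and } \ \ (T^{nl} - I)^2 = I - \Pi.
$$
The first identity gives $r(T) = 1$. The second one and (\ref{close}) give
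$\|((T^*)^{nl} - I)^2 e_j\| < 1/k$ for $j \leq k$. Finally, let
$a,b \in \{0,e_1,\ldots,e_k\}$. By (\ref{shear}), applied in $Z_n \oplus Z'$,
there are vectors $z_l$ with
$$
z_l \to \Pi_n a, \qquad T^{nl} z_l \to \Pi_n b, \qquad
T^{2nl} z_l \to \Pi_n(2b - a)
$$
as $l \to \infty$. By (\ref{close}), these limits are within $3/(4k)$ of $a$,
$b$ and $2b-a$. So $T^{nl}$ is $k$-interpolating for large $l$, and
$T \in \cO_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{generic}}

We work in $\cB_2$, with a complete compatible metric. We construct finite
rank operators $T_k$, open sets $\cV_k \ni T_k$ and integers
$1 = m_0 < m_1 < m_2 < \cdots$ such that
\begin{equation}\label{powers}
\|T_k^{m_i}\| < 2 \ \ \text{ for } 0 \leq i \leq k.
\end{equation}
Start with $T_0 = 0$ and $\cV_0 = \cB_2$. At stage $k \geq 1$, apply
Lemma~\ref{hilbert} to $T_{k-1}$ with $L = \{m_0,\ldots,m_{k-1}\}$, and
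multiply the resulting operator by a number slightly smaller than $1$. This
gives a finite rank operator $T_k \in \cV_{k-1} \cap \cO_k$ with $r(T_k) < 1$
and $\|T_k^{m_i}\| < 2$ for $i < k$. Choose $m_k > m_{k-1}$ with
$\|T_k^{m_k}\| < 1/k$. Then choose an open neighborhood $\cV_k$ of $T_k$, of
diameter less than $1/k$, whose closure is contained in the open set
$$
\cV_{k-1} \cap \cO_k \cap
\big\{S \in \cB_2 : \|S^{m_k} e_j\| < 1/k \text{ for all } j \leq k\big\}.
$$

The sequence $(T_k)$ converges to an operator $T$ that belongs to all these
sets. In particular, $T$ has the midpoint property. By (\ref{powers}),
$\|T^{m_k}\| \leq 2$ for all $k$. As $T^{m_k} e_j \to 0$ for each $j$, it
follows that $T^{m_k} x \to 0$ for every $x \in H$. By Lemma~\ref{midpoint},
$T$ is weakly mixing and affinely rigid, and
$$
\liminf_{n \to \infty} \|T^n x\| = 0 < \limsup_{n \to \infty} \|T^n x\|
\ \ \text{ for every } x \neq 0.
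$$
By linearity, $H$ is a scrambled set. \qed

%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{bidiagonal}}

Sums of a diagonal operator and a weighted shift were used to produce
frequently hypercyclic operators in \cite{DFGP,GMM}. As there, we rely on the
following theorem of Grivaux \cite{Gr}.

\smallskip
{\em Let $T$ be an operator on a separable infinite-dimensional complex Banach
space. Suppose that there is a nonatomic probability measure $\sigma$ on the
unit circle such that, for every set $\Lambda$ with $\sigma(\Lambda) = 1$, the
eigenvectors of $T$ with eigenvalues in $\Lambda$ span a dense subspace. Then
$T$ is frequently hypercyclic.}
\smallskip

Let $(e_j)$ be the unit vectors. Let $\cS$ be the Banach algebra of complex
matrices $(a_{ij})_{i,j \in \N}$ for which
$$
\|(a_{ij})\|_\cS =
\max\Big\{\sup_i \sum_j |a_{ij}|,\ \sup_j \sum_i |a_{ij}|\Big\} < \infty.
$$
Each such matrix acts on every $\ell^p$ and on $c_0$, with operator norm at
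most its norm in $\cS$. Now let $\cO_k$ be the open set of those $T \in \cS$
for which there is $n \in \N$ such that $T^n$ is $k$-interpolating on $\ell^1$
and $\|(T^n - I)^2\|_\cS < 1/k$. The norm of $\ell^1$ dominates those of
$\ell^p$ and $c_0$. So, by Lemma~\ref{criterion}, a matrix in
$\bigcap_k \cO_k$ has the midpoint property on all these spaces.

\medskip
\noindent {\bf Step 1.} Construction of $T$.

\medskip
For a finite square matrix $A$, write
$A^\infty = A \oplus A \oplus \cdots \in \cS$. We construct upper bidiagonal
matrices $A_k$ of size $2^k$ $(k \geq 0)$, with distinct roots of unity
$\lambda_1,\ldots,\lambda_{2^k}$ on the diagonal and positive numbers
$w_1,\ldots,w_{2^k-1}$ above it. We also construct closed balls
$\cV_0 \supset \cV_1 \supset \cdots$ in $\cS$ such that $\cV_k$ has center
$A_k^\infty$ and radius in $(0,2^{-k}]$, and $\cV_k \subset \cO_k$ for
$k \geq 1$. Start with $\lambda_1 = 1$ and the ball $\cV_0$ of radius $1$.

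Suppose that $A_k$ and $\cV_k$ are given. Let $A'$ be obtained from
$A_k \oplus A_k$ by putting a number $w_{2^k} > 0$, smaller than the radius of
$\cV_k$, in position $(2^k,2^k+1)$. Since $A_k$ is diagonalizable, $A_k^q = I$
for some $q \in \N$. Hence
$$
(A')^q = I + \Theta, \ \ \text{ where } \ \
\Theta = \begin{pmatrix} 0 & \theta \\ 0 & 0 \end{pmatrix}
$$
for some matrix $\theta$ of size $2^k$. The polynomial $s^q - 1$ has simple
roots, so $\ker \Theta$ is the sum of the eigenspaces of $A'$. There are $2^k$
of these. Each has dimension one, because the superdiagonal of $A'$ has no
zero entry. So $\dim \ker \Theta = 2^k$, which means that $\theta$ is
invertible.

The range of $\Theta$ thus contains $e_1,\ldots,e_{2^k}$, and $2^k \geq k+1$.
Since $(A')^{ql} = I + l\Theta$ for all $l \in \N$, formula (\ref{shear})
shows that $(A')^\infty \in \cO_{k+1}$. This matrix also lies in the interior
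of $\cV_k$. We get $A_{k+1}$ from $A'$ by moving its last $2^k$ diagonal
entries to new and distinct roots of unity $\lambda_{j+2^k}$ $(j \leq 2^k)$.
We take $\lambda_{j+2^k}$ so close to $\lambda_j$ that $A_{k+1}^\infty$ is
still in $\cO_{k+1}$ and in the interior of $\cV_k$. Then $\cV_{k+1}$ can be
chosen.

We impose two more conditions on this last perturbation. Define the vector
$u_j$ by
$$
u_j(i) = \prod_{l < i} \frac{\lambda_j - \lambda_l}{w_l} \ \text{ for }
i \leq j \ \ \text{ and } \ \ u_j(i) = 0 \ \text{ for } i > j.
$$
For $j \leq 2^k$, the vector $u_{j+2^k}$ depends continuously on the new
diagonal entries, and it equals $u_j$ when they are not moved. So we may
require that
\begin{equation}\label{cantor}
\|u_{j+2^k} - u_j\|_1 \leq 2^{-k} \ \ \text{ and } \ \
|\lambda_{j+2^k} - \lambda_j| \leq \gamma_k/4 \ \ \ \ (j \leq 2^k).
\end{equation}
Here $\gamma_0 = 1$ and, for $k \geq 1$, $\gamma_k$ is the least distance
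between two of the numbers $\lambda_1,\ldots,\lambda_{2^k}$.

The matrices $A_k^\infty$ converge in $\cS$ to some $T \in \bigcap_k \cO_k$.
Its upper left corner of size $2^k$ is $A_k$, so $T$ has the required form.

\medskip
\noindent {\bf Step 2.} Properties of $T$.

\medskip
Let $X$ be $\ell^p$ or $c_0$. By Lemma~\ref{midpoint}, $T$ is hypercyclic and
affinely rigid on $X$. We have $Tu_j = \lambda_j u_j$ and
$\spa\{u_1,\ldots,u_j\} = \spa\{e_1,\ldots,e_j\}$. So the periodic points are
dense, and $T$ is Devaney chaotic.

For a point $\xi = (\xi_i)_{i \geq 0}$ of the Cantor space of $0$--$1$
sequences, put $j_k(\xi) = 1 + \sum_{i<k} \xi_i 2^i$. By (\ref{cantor}), we
have $\gamma_{k+1} \leq \gamma_k/4$, and the limits
$$
u(\xi) = \lim_{k \to \infty} u_{j_k(\xi)} \ \ \text{ and } \ \
\lambda(\xi) = \lim_{k \to \infty} \lambda_{j_k(\xi)}
$$
exist uniformly in $\xi$. So $u$ and $\lambda$ are continuous, and
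$Tu(\xi) = \lambda(\xi)u(\xi)$. Moreover,
$|\lambda(\xi) - \lambda_{j_k(\xi)}| \leq \gamma_k/3$ for all $k$, so
$\lambda$ is injective. The image $\sigma$ of the fair coin measure under
$\lambda$ is therefore nonatomic.

If $\sigma(\Lambda) = 1$, then $\lambda^{-1}(\Lambda)$ is dense in the Cantor
space. Hence the closed span of the eigenvectors with eigenvalues in $\Lambda$
contains every $u(\xi)$. In particular, it contains every $u_j$, so it equals
$X$. By Grivaux's theorem, $T$ is frequently hypercyclic.

Finally, no two of the spaces $\ell^p$ and $c_0$ are isomorphic as real
spaces. By (R1), no two of the resulting operators are topologically
conjugate. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counterexamples}\label{examples}

%%%%%%%%%%%%%%%%%%%%

\subsection*{The surjectivity of the conjugacy in (R1)}

No operator is rigid with respect to embeddings. This follows from Feldman's
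construction of a universal operator \cite{Fe}.

\begin{example}
Let $T$ be any operator on a nonzero separable Fr\'echet space $X$, and let
$\iota : X \to \ell^2$ be a topological embedding with bounded range. Let $Y$
be the Hilbert space of square summable sequences $(y_n)_{n \geq 0}$ in
$\ell^2$. Put
$$
S(y_0,y_1,\ldots) = (2y_1,2y_2,\ldots) \ \ \text{ and } \ \
h(x) = \big(2^{-n}\iota(T^n x)\big)_{n \geq 0}.
$$
Then $h$ is a topological embedding of $X$ into $Y$ and
$h \circ T = S \circ h$. It is not affine, since its range is bounded. So all
the operators of Theorem~\ref{main} are subsystems of one Hilbert space
operator.
\end{example}

%%%%%%%%%%%%%%%%%%%%

\subsection*{Conjugacies need not be linear}

The conclusion of (R1) has to allow translations, and it has to refer to real
scalars.

\begin{example}
Let $T$ be the operator of Theorem~\ref{bidiagonal}, and let $S$ be given by
the complex conjugate matrix. Both operators fix $e_1$, because
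$\lambda_1 = 1$. So $h(x) = \overline{x} + e_1$ is a topological conjugacy
from $T$ to $S$. Here $h(0) \neq 0$, and $h - h(0)$ is not $\C$-linear.
\end{example}

%%%%%%%%%%%%%%%%%%%%

\subsection*{The topology in Theorem \ref{typical}}

The strong$^*$ operator topology cannot be replaced by the strong one.

\begin{example}
Let $H$ be complex. By a theorem of Eisner and M\'atrai \cite{EM}, a typical
element of $\cB_M$ for the strong operator topology is unitarily equivalent to
$M$ times the unilateral backward shift of infinite multiplicity. This is in
turn unitarily equivalent to the composition operator $T_f$ on
$L^2(\N \times \N,\mu)$, where
$$
f(i,j) = (i+1,j) \ \ \text{ and } \ \ \mu\big(\{(i,j)\}\big) = M^{-2i}.
$$
The conjugacy (\ref{mazur}) shows that it is not affinely rigid.
\end{example}

%%%%%%%%%%%%%%%%%%%%

\subsection*{The space $\omega$ in Theorem \ref{main}}

Our last example explains why $\omega$ was left out.

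\begin{example}\label{ExOmega}
No operator on $\omega$ has the midpoint property. Indeed, suppose that
$R_\bn(T) = \Gamma$. Then $n_k \to \infty$ and $T$ is hypercyclic. So $P(T)$
has dense range for every nonzero polynomial $P$ (see
\cite[Chapter~2]{GEP}). In other words, the dual of $\omega$ is a torsion-free
$\K[s]$-module, where $s$ acts by $g \mapsto g \circ T$.

Fix $m \in \N$. The first $m$ coordinate functionals $g_1,\ldots,g_m$ generate
a submodule that is finitely generated and torsion-free, hence free. In a
basis of this submodule, each $g_j$ is a vector of polynomials. If $n$ exceeds
the degrees of all these polynomials, then the $3m$ functionals
$g_j \circ T^{in}$ $(j \leq m,\ i = 0,1,2)$ are linearly independent. For such
$n$, the first $m$ coordinates of $z$, $T^nz$ and $T^{2n}z$ can be prescribed
freely. As $m$ is arbitrary, $R_\bn(T) = \omega^3$, a contradiction.
\end{example}

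%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
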